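\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Note}[Theorem]{Note}
\def\a{\alpha}
\def\om{\omega}
\def\vt{\vartheta}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\arc{\mathcal C_\eta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Counting the resonances of a harmonically driven delta-function atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exponential terms in the long time expansion of the solution of $i\psi_t=-\psi_{xx}-2(1+\a\sin\om t)\delta(x)\psi$ come from periodic arrays of poles of a Laplace transform. Costin, Costin and Lebowitz stated that there is exactly one array for all $\a,\om>0$. We show that there is none on open sets of parameters, which occur for every $\om$, and we express the number of arrays as a winding number. We prove that this number is bounded by an absolute constant, and that it is at most one outside a compact set of the scaled parameters $(\om^{-1/2},\a\om^{-1/2})$. We also determine the transition at each multiphoton threshold and the decay rate in strong fields, which grows like $\log\a$. Whether the bound one holds on the remaining compact set is left open.
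\end{abstract}
\maketitle

\section{Introduction}

A particle bound by a delta well of oscillating depth is one of the few models of ionization that can be analyzed at arbitrary field strength. In units with $\hbar=2m=1$ it is described by
\[
i\psi_t=-\psi_{xx}-2(1+\a\sin\om t)\,\delta(x)\psi,\qquad \psi(x,0)=e^{-|x|},\qquad \a,\om>0 .
\]
The survival amplitude $\theta(t)=e^{-it}\int e^{-|x|}\psi(x,t)\,dx$ tends to zero for all $\a$ and $\om$ \cite{CLR}. Other periodic forcings are treated in \cite{CCLR}, and compactly supported potentials in \cite{CCL04}. The function $\theta$ is a transseries: the branch points of its Laplace transform contribute Borel summed power series, and the poles contribute decaying exponentials. The poles form arrays with spacing $\om$, and each array is a metastable state with its own ionization rate. This paper concerns the number $N(\a,\om)$ of arrays.

Huang \cite{Huang} proved that $N$ is finite, and that $N=1$ for small amplitude at fixed frequency. Numerically he found amplitudes with no array, and never more than one array. Costin, Costin and Lebowitz \cite[Theorem 1(ii)]{CCL} later stated that there is exactly one array for all $\a,\om>0$. Their proof applies the argument principle to a function taken to be analytic and periodic in a half plane. However, on the sheet used to derive the transseries the underlying operator jumps across the branch cuts, and poles can leave through them. Such motion between sheets is familiar in multiphoton physics \cite{PS}.

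We show that the statement of \cite{CCL} fails for every $\om$, and we give the formula for $N$ that replaces it. Our main result is the upper bound $N\le1$ in all limiting regimes, uniformly through the transitions between them. These include strong fields, and low frequencies with arbitrary amplitude, where the bound state may touch or enter the continuum during each period. We also analyze the transition at $\om\approx1/m$, which was left aside in \cite[Note 5]{CCL} and discussed qualitatively in \cite{CCL2}.

\subsection{The Laplace transform and the resonances}

We use the following from \cite{CLR,CCL}. The Laplace transform of $\theta$ is $(1+2i\Phi(p))/p$. For large $\Im q$, the function $g(q)=\Phi(-iq)$ is the solution, square summable on $q+\om\ZZ$, of
\begin{equation}\label{func}
g(q)=\a (hg)(q+\om)-\a (hg)(q-\om)-\frac{\a\om}{q^2-\om^2},\qquad h(q)=\frac1{2(\sqrt{q-1}-i)} .
\end{equation}
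From now on $x$ is no longer the space variable. We put
\[
\mu=\frac1{\sqrt\om},\qquad a=\frac{\a}{2\sqrt\om},\qquad z=x-iy=\frac{ip-1}{\om},
\]
so that $\Re p=-\om y$. The branch points are the integers $z=n$. Borel summation in the direction of real time places the cuts on the rays $n-i[0,\infty)$, and we call their complement \emph{the sheet}. Let $\kappa(z)$ be the branch of $\sqrt{-z}$ that is positive for $z<0$ and is cut along $-i[0,\infty)$. Then $\sqrt{q-1}=i\sqrt\om\,\kappa(z)$, and the substitution $c_n=i^n(hg)(q+n\om)$ turns the homogeneous part of \eqref{func} into
\begin{equation}\label{rec}
c_{n+1}+c_{n-1}=b(z+n)\,c_n,\qquad b(z)=\frac{\mu-\kappa(z)}a .
\end{equation}
A \emph{resonance} is a point $z$ at which \eqref{rec} has a nonzero solution in $\ell^2(\ZZ)$. On a cut, either boundary value of $\kappa$ is allowed. We define $N(\a,\om)$ as the number of resonances with $0<x<1$, counted with their multiplicity as zeros of the Wronskian \eqref{f}. It counts the arrays of poles of the resolvent of \eqref{func}, and so bounds the number of arrays of poles of $\Phi$.

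\section{Main results}

\subsection{Results for general $\a,\om$}

\begin{Theorem}\label{T1}
There are absolute constants $C_0$ and $N_0$ with the following properties.

(i) $N(\a,\om)\le1$ whenever
\[
\om<1/C_0\qquad\text{or}\qquad \a^2/\om\notin[1/C_0,C_0].
\]
In particular this holds for all $\om$ if $\a<1/C_0$, and for all $\a$ if $\om<1/C_0$.

(ii) $N(\a,\om)\le N_0$ for all $\a,\om>0$.

(iii) For every $\om>0$, each of the values $N=0$ and $N=1$ is taken on intervals of arbitrarily large $\a$.
\end{Theorem}

Let $r(z)=c_{-1}/c_0$ for the solution of \eqref{rec} that decays at $-\infty$, and $s(z)=c_1/c_0$ for the one that decays at $+\infty$. Both are convergent continued fractions. Put
\[
\Sigma(z)=\mu-a\,r(z)-a\,s(z),\qquad u(y)=\frac{\Sigma(-iy)}{e^{i\pi/4}\sqrt y}.
\]

\begin{Theorem}\label{T2}
For all $\a,\om>0$, $\Phi$ is meromorphic on the sheet, and its poles are resonances. If there is no resonance on the cuts, the following hold.

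(i) For $t>0$,
\begin{equation}\label{trans}
\theta(t)=\sum_{\text{poles of }\Phi}\operatorname{Res}\frac{2i\Phi(p)e^{pt}}p+\sum_{n\in\ZZ}e^{-i(1+n\om)t}\int_0^\infty e^{-vt}F_n(v)\,dv ,
\end{equation}
where $F_n(v)=O((1+|n|+v)^{-3})$. The first sum is absent when $N=0$.

(ii) Suppose that $r(0)$ and $r(1)$ are finite. Let $\Psi(y)$ be the continuous argument of $(u+1)/(u-1)$ with $\Psi(0+)=0$. Then
\begin{equation}\label{count}
N=\frac12+\frac{\Psi(\infty)}{2\pi}.
\end{equation}
\end{Theorem}

\begin{Note}
In view of Theorem \ref{T1} and the numerics of \cite{Huang}, we conjecture that $N\le1$ for all $\a,\om$. We have not proved this in the region $\om\ge1/C_0$, $1/C_0\le\a^2/\om\le C_0$. The constants $C_0,N_0$ come from a compactness argument and are not explicit.
\end{Note}

\subsection{Results for small $\a$: the multiphoton thresholds}

For an integer $m\ge1$ put
\[
B=\frac{2a^{2m}}{\sqrt m\,\prod_{j=1}^{m-1}(\sqrt m-\sqrt j)^2},\qquad \gamma=\frac{Ba^2}{m+1},\qquad D_\pm=\frac B4\Big(B\pm\sqrt{B^2+8\gamma}\Big).
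\]

\begin{Theorem}\label{T3}
Let $\a\to0$ and $\om\to1/m$. There is a real detuning
\[
D(\a,\om)=m-\frac1\om-\Big(2\sqrt m\,(\sqrt{m+1}-\sqrt{m-1})+o(1)\Big)a^2,\qquad \partial_\om D\to m^2,
\]
such that for each fixed $\epsilon\in(0,1)$ the following hold eventually.

(i) If $(1-\epsilon)D_-\le D\le(1-\epsilon)D_+$, there is no resonance on the sheet or on the cuts.

(ii) If $D\notin[(1+\epsilon)D_-,(1+\epsilon)D_+]$, then $N=1$.

(iii) If $|D|/(B^2+\gamma)\to\infty$, the resonance has $y=(1+o(1))\big(\gamma+B\sqrt{\max(D,0)}\big)$.
\end{Theorem}

Thus the poles disappear in a window of frequencies whose width is of order $\a^{3m+1}$. For $m=1$ the window lies at $\om\approx1+\a^2/\sqrt2$, and its width is asymptotic to $\sqrt3\,\a^4/8$. Part (iii) covers the frequencies $\om=1/m$ excluded in \cite[Theorem 4]{CCL}. There $-\Re p\sim\gamma/m$, which is of order $\a^{2m+2}$.

\subsection{Results for strong fields}

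For $\a>1$ put $\vt=\arccos(1/\a)$ and $\tau=2\pi-2\vt$. The well is attractive for a time $\tau/\om$ in each period. Since $r(0)$ is real or infinite, we can define $\chi\in[0,2\pi)$ by
\[
e^{i\chi}=-e^{-i(\vt+\pi/4)}\,\frac{r(0)-e^{i\vt}}{r(0)-e^{-i\vt}} .
\]

\begin{Theorem}\label{T4}
Let $\a^2/\om\to\infty$ with $\a\ge\a_1>1$, and fix $\epsilon>0$. Eventually the following hold.

(i) If $\tau+\epsilon\le\chi\le2\pi-\epsilon$, there is no resonance on the sheet or on the cuts.

(ii) If $\epsilon\le\chi\le\tau-\epsilon$, then $N=1$, and the resonance satisfies
\[
x=\chi/\tau+o(1),\qquad \sqrt y\,e^{\tau y}=\frac{\a}{\sqrt\om}(1-\a^{-2})(1+o(1)).
\]
\end{Theorem}

At fixed $\om$ the rate in (ii) is $-\Re p=\frac\om\pi\big(\log\a-\frac12\log\log\a+O(1)\big)$.

\section{Proofs}

\subsection{Organization of the paper and main ideas}

We use the continued fractions of \cite{CLR,CCL} and the Wronskian criterion of \cite{Huang}. Theorem \ref{T2} is proved in \S\ref{Strans} and \S\ref{Scount}. Formula \eqref{count} shows that if $N\ge2$, the curve $u(y)$ must cross a fixed arc from below. In \S\ref{Smain} we exclude such a crossing along any sequence of parameters that leaves every compact set. There are three cases, according to whether the bound state stays clear of the continuum, grazes it, or enters it. The key structural fact is that the real poles of $r$ are more than one unit apart. Theorems \ref{T3} and \ref{T4} are proved in \S\ref{Sthr} and \S\ref{Sstrong}.

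In asymptotic arguments we omit the index of the sequence and pass to subsequences freely. Constants, including those implied by $\lesssim$ and $\asymp$, do not depend on the index. The symbol $\sqrt{-z}$ denotes the principal root, and we allow $\mu=0$.

\subsection{Continued fractions}\label{Scf}

For $\sigma\in\{1,i\}$ let $b_\sigma(z)=(\mu-\sigma\sqrt{-z})/a$. For $z\notin(1,\infty)$ the recurrence
\[
c_{-n+1}+c_{-n-1}=b_\sigma(z-n)c_{-n},\qquad n\ge1,
\]
has a one dimensional space of $\ell^2$ solutions. The ratio $r_\sigma=c_{-1}/c_0$ satisfies
\begin{equation}\label{ric}
r_\sigma(z+1)=\frac1{b_\sigma(z)-r_\sigma(z)} .
\end{equation}
The resulting continued fraction is contractive, and of modulus at most $1$, where its coefficients exceed $2$ in modulus. Hence $r_\sigma$ is meromorphic in $\CC\setminus[1,\infty)$. As a map into the Riemann sphere it is jointly continuous in $(z,\mu,a)$, up to $z=1$. We have
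\[
r=r_1,\qquad s(z)=\overline{r_i(-\bar z)},
\]
and these formulas extend $r$, $s$ and $\Sigma$ to the whole half plane $y>0$.

Multiplying the recurrence by $\bar c_{-n}$ and summing gives
\begin{equation}\label{flux}
\Im(c_{-1}\bar c_0)=-\sum_{n\ge1}\Im b_\sigma(z-n)\,|c_{-n}|^2 .
\end{equation}
Therefore $\Im r_\sigma>0$ for $y>0$. Moreover $\Im r_i>0$ throughout $x<1$ and at $z=1$.

\begin{Lemma}\label{Lsep}
On $(-\infty,1)$ the function $r$ is real, with simple poles $x_1<x_2<\cdots$. They satisfy $x_{j+1}>x_j+1$, and $r>0$ exactly on the intervals $(x_j,x_j+1)$.
\end{Lemma}

\begin{proof}
Since $\Im r>0$ below the real axis, $r$ decreases between its poles, which are simple. Near $-\infty$ it is negative and tends to $0$. So poles and zeros alternate, beginning with a pole. By \eqref{ric} the zeros are exactly the points $x_j+1$.
\end{proof}

For $0\le x\le1$ and $y>0$, the resonances are the zeros of the normalized Wronskian
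\begin{equation}\label{f}
f(z)=1-r(z)s(z-1),
\end{equation}
which is analytic in $y>0$. There is no resonance with $y\le0$. Indeed, an $\ell^2$ solution of \eqref{rec} has $\sum_n\Im b(z+n)|c_n|^2=0$. For $y\le0$ all the coefficients are nonnegative, and they are positive for large $n$, so $c=0$. There is also none with $y>(\mu+2a)^2$, since then $|b|>2$. Furthermore $f\to1$ as $y\to\infty$.

On $[0,1]$, $r(x)$ is real or infinite while $s(x-1)$ is not real. For $(\mu,a)$ in a compact subset of $[0,\infty)\times(0,\infty)$, the zeros of $f$ with $0\le x\le 1$ therefore stay in a compact subset of $y>0$. By Hurwitz's theorem, \emph{$N$ is bounded on such parameter sets}.

Finally, \eqref{ric} gives
\begin{equation}\label{Sf}
\Sigma(z)+\sqrt{-z}=\frac{af(z)}{s(z-1)},\qquad \Sigma(z)-\sqrt{-z}=\frac{af(z+1)}{r(z+1)}\qquad(y>0).
\end{equation}
So the resonances with $|x|<1$ are the roots of $\Sigma=\kappa$.

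\subsection{Meromorphy and proof of Theorem \ref{T2}(i)}\label{Strans}

Write $hg=U-1/(2q)$ and $\varrho=\sqrt{q-1}$. Equation \eqref{func} becomes
\[
2(\varrho-i)U(q)-\a U(q+\om)+\a U(q-\om)=\frac1{\varrho+i},\qquad g=\a\,[U(q+\om)-U(q-\om)].
\]
The factor $\varrho+i=i\sqrt\om(\kappa+\mu)$ does not vanish on the closed sheet. After division by $2(\varrho+i)$, the first equation has the form $(I+\text{compact})U=\text{an element of }\ell^2$ on each lattice $q+\om\ZZ$. By the analytic Fredholm theorem, $U$ and $g$ are meromorphic, with poles only at resonances. Away from resonances they are continuous up to the cuts and the branch points. The identity
\[
\frac{1+2ig}q=\frac{4iU}{\varrho+i}+\frac1{(\varrho+i)^2}
\]
shows that the transform of $\theta$ is bounded near $p=0$.

For large $|q|$ we have $\a|h|\le1/20$. On the parts of a lattice where $|q|$ is this large, solve \eqref{func} by a Neumann series in the sup norm with weight $|q|^2$, treating the finitely many remaining values as data. This gives $\Phi=O(|p|^{-2})$, uniformly outside fixed small discs around the resonances.

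We may now move the contour of the inverse Laplace transform to $\Re p=-\infty$, as in \cite{CCL}. This yields \eqref{trans}, where $2\pi iF_n$ is the jump of $2i\Phi/p$ across the $n$th cut. \qed

\subsection{Proof of Theorem \ref{T2}(ii) and a criterion}\label{Scount}

By \eqref{Sf},
\[
\frac{u+1}{u-1}=\frac{f(-iy)}{f(1-iy)}\,\frac{r(1-iy)}{s(-1-iy)} .
\]
Take $\arg r\in[0,\pi]$ and $\arg s\in(-\pi,0)$. As $y\to\infty$ these arguments tend to $3\pi/4$ and $-\pi/4$. Apply the argument principle to $f$ in the half strip $0<x<1$, $y>0$. The two vertical sides contribute
\[
\Psi(\infty)-\pi+\arg r(1)-\arg s(-1).
\]

On the top side, traversed from $1$ to $0$, write $f=s(x-1)H(x)$ with $H=1/s(x-1)-r(x)$. Then $\arg H\in(0,\pi)$ wherever $r$ is finite. Passing below a pole of $r$ adds $2\pi$ to the variation of the argument. Let $l$ be the number of poles of $r$ in $(0,1)$. By \eqref{Sf} at $z=0$ we have $H(1)=H(0)r(1)/s(0)$. Since $\arg r(1)\in\{0,\pi\}$, the ranges of the arguments force
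\[
\arg H(1)=\arg H(0)-\arg s(0)-\arg r(1).
\]
So the top side contributes $\arg s(-1)+\arg r(1)+2\pi l$.

By Lemma \ref{Lsep}, $l=1$ if $r(1)>0$ and $l=0$ if $r(1)<0$. In both cases $2\arg r(1)+2\pi l=2\pi$. Adding the contributions gives $2\pi N=\Psi(\infty)+\pi$. \qed

\medskip

For $0<\eta<\pi/4$, let $\arc$ be the closed circular arc from $-1$ to $1$ in the upper half plane that meets the real axis at angle $\eta$. Its interior points are those with $\arg\frac{u+1}{u-1}\equiv\pi+\eta$. Let $\nu=\nu(u)$ be the conjugate of its unit tangent, so that $\nu=|1-u^2|/(1-u^2)$ at interior points. On $\arc$,
\begin{equation}\label{geom}
c_\eta\le|u|\le1,\qquad |\arg\nu|\le\eta,\qquad \Im(\nu u)\ge c_\eta>0 .
\end{equation}

\begin{Lemma}\label{Lrise}
Suppose $N\ge2$ and $r(0),r(1)$ are finite. For every $\eta\in(0,\pi/4)$ there is $y>0$ such that
\begin{equation}\label{rise}
u(y)\in\arc,\qquad \Im\big(\nu e^{-3\pi i/4}\,\Sigma'(-iy)\big)\ge \frac{c_\eta}{2\sqrt y}.
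\end{equation}
\end{Lemma}

We call such a $y$ a \emph{rising point}. At a rising point $|\Sigma(-iy)|\le\sqrt y$.

\begin{proof}
If there is no resonance on the cuts, then $\Psi(\infty)\ge3\pi$. At the first $y$ with $\Psi=\pi+\eta$ we have $0\le\Psi'=\Im\big(2u'/(1-u^2)\big)$, that is, $\Im(\nu u')\ge0$.

If there are resonances on the cuts, tilt the sides of the half strip by a small angle, chosen so that they avoid the zeros of $f$. The tilted half strip still contains at least two zeros, and the proof of \eqref{count} applies to it, with $u=\Sigma/\sqrt{-z}$ on the tilted ray. The points obtained stay in a compact subset of $(0,\infty)$, because $u\to\infty$ as $y\to0$ and $u\to0$ as $y\to\infty$. Letting the angle tend to zero, we again find $y$ with $u(y)\in\arc$ and $\Im(\nu u')\ge0$.

Finally, $u'=e^{-3\pi i/4}\Sigma'/\sqrt y-u/(2y)$, so \eqref{geom} gives \eqref{rise}.
\end{proof}

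\subsection{Three asymptotic lemmas}

The first lemma says when $r_\sigma$ is close to the attracting fixed point of \eqref{ric} with frozen coefficient. Put
\[
k=e^{i\pi/4}\sqrt y,\qquad M=|\mu-2a|+\sqrt y,\qquad \delta=\frac{\sqrt{M(M+a)}}a,\qquad \delta_*=\min(\delta,1).
\]
Define $\lambda_\sigma$ by $\lambda_\sigma+1/\lambda_\sigma=(\mu-\sigma k)/a$ and $|\lambda_\sigma|>1$.

\begin{Lemma}\label{Lfrozen}
Consider a sequence of parameters and of points $z$ with $x$ bounded, such that $M/(1+a^{1/5})\to\infty$ and $2a-\mu\le C\sqrt y$.

(i) If $y\delta_*\gtrsim1$, which is the case when $y\gtrsim M^2$, then
\begin{equation}\label{frozen}
r_\sigma(z)=1/\lambda_\sigma+o(\delta).
\end{equation}

(ii) If \eqref{frozen} holds for $r_1(z)$ and $r_i(-\bar z)$, then $|\Sigma(z)\pm k|\gtrsim a\delta$. If also $x=0$, then eventually $u(y)\notin\arc$.
\end{Lemma}

\begin{proof}
Write $\lambda=\lambda_\sigma$, $b_0=\lambda+1/\lambda$ and $\Delta=\lambda-1/\lambda$. The number $a(b_0-2)$ has modulus $\asymp M$, and its argument stays away from $\pi$. Hence $|b_0+2|\asymp|\lambda|\asymp1+M/a$ and $|\Delta|\asymp\delta$. The identity
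\[
2(|\lambda|-1)^2/|\lambda|=|b_0-2|+|b_0+2|-4
\]
then gives $|\lambda|-1\gtrsim\delta$. Note also that $a\delta\delta_*\asymp M$ and that $T:=\delta_*M^2\to\infty$.

(i) Let $\ell=\lceil\sqrt T/\delta_*\rceil=o(M^2)$. For $1\le n\le\ell$,
\[
e_n:=b_\sigma(z-n)-b_0=o(\delta\delta_*),\qquad -\Im b_\sigma(z-n)\ge\frac y{2a|n-z|^{1/2}}\gtrsim\frac{\delta\delta_*}T .
\]
Normalize $c_0=1$, and put $A_n=c_{-n-1}-c_{-n}/\lambda$ and $A_n'=c_{-n-1}-\lambda c_{-n}$. Then
\[
A_n=\lambda A_{n-1}+e_nc_{-n},\qquad A'_n=A'_{n-1}/\lambda+e_nc_{-n},\qquad \Delta c_{-n}=\lambda A_{n-1}-A'_{n-1}/\lambda=A_n-A_n' .
\]

Suppose that \eqref{frozen} fails, so that $|A_0|\gtrsim\delta$. Then $t_n=|A'_n/A_n|$ is bounded at $n=0$. As long as $t_{n-1}$ obeys this bound,
\[
|A_n|\ge(1+c\delta_*)|A_{n-1}|,\qquad t_n\le(1-c\delta_*)t_{n-1}+o(\delta_*).
\]
By induction these inequalities hold up to $n=\ell$. For $\ell/2\le n\le\ell$ we obtain $t_n\le1/2$ and $|c_{-n}|^2\gtrsim e^{c\sqrt T}|A_0|^2/\delta^2$. Now \eqref{flux} gives
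\[
\Im r_\sigma(z)\gtrsim T^{-1/2}e^{c\sqrt T}|A_0|^2/\delta\gtrsim T^{-1/2}e^{c\sqrt T}|A_0| .
\]
But $\Im r_\sigma(z)\le|A_0|+|\Delta|\lesssim|A_0|$, a contradiction.

(ii) Let $\lambda=\lambda_1$, $\lambda'=\bar\lambda_i$ and $\Delta'=\lambda'-1/\lambda'$. Then $\Sigma=\Sigma_0+o(a\delta)$ with $\Sigma_0=\mu-a/\lambda-a/\lambda'$. The numbers
\[
\Sigma_0-k=a(\lambda-1/\lambda'),\qquad \Sigma_0+k=a(\lambda'-1/\lambda)
\]
have modulus $\gtrsim a\delta$, which proves the first claim.

Next, $\Sigma_0=a(\Delta+\Delta')/2$ and $\Delta'^2-\Delta^2=4\mu k/a^2$, so $\Sigma_0/k=2\mu/(a(\Delta'-\Delta))$. Since $\Im\Delta<0<\Im\Delta'$, we get $\Im(\Sigma_0/k)\le0$. Thus $(\Sigma_0+k)/(\Sigma_0-k)$ has argument in $[0,\pi]$. It differs from $(u+1)/(u-1)$ by a factor $1+o(1)$, so $u\notin\arc$.
\end{proof}

The next lemma connects a long scale $1/d$ with the unit scale.

\begin{Lemma}\label{Lmatch}
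Let $d\to0$, suppose $b_\sigma=2+O(d^2)$ for $|z|\le2/d$, and put $R=(r_\sigma-1)/d$. Suppose that $R(-it/d)\to P(t)$ for $t>0$, and that $P(t)\to P_0$ as $t\downarrow0$. Then:

(i) $R(-iy)\to P_0$ whenever $y\to\infty$ and $dy\to0$.

(ii) Every limit of $R$ in $y>0$ is $1$-periodic and tends to $P_0$ as $y\to\infty$. It is constant if $P_0$ is real.
\end{Lemma}

\begin{proof}
The function $\rho=(R-i)/(R+i)$ is bounded by $1$ in $y>0$. By \eqref{ric}, $R(z+1)$ is the image of $R(z)$ under a M\"obius map whose matrix is $I+O(d)$. Hence $\rho(z+1)-\rho(z)=O(d)$.

The mean $\langle\rho\rangle(y)=\int_{-1}^0\rho(x-iy)\,dx$ therefore has derivative $O(d)$ for $y\le1/d$. By Cauchy's estimate it differs from $\rho(-iy)$ by $O(1/y)$. Comparing with $y=t/d$ and letting $t\downarrow0$, we find that $\langle\rho\rangle(y)\to(P_0-i)/(P_0+i)$ whenever $dy\to0$. This proves (i).

For (ii), a bounded periodic analytic function tends to its mean as $y\to\infty$. If $P_0$ is real, this mean has modulus one, and the function is constant.
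\end{proof}

The last lemma shows that the spacing of the poles determines the behavior on the unit scale.

\begin{Lemma}\label{Lfine}
Let $R=(r_\sigma-c)/d$, with $c$ real and $d>0$ depending on the index. Let $\Im P_0>0$ and $\rho=(R-P_0)/(R-\bar P_0)$. Suppose that the M\"obius maps taking $\rho(z)$ to $\rho(z+1)$ converge, locally uniformly in $x<0$, to multiplication by $e^{2i\vt}$, where $0\le\vt\le\pi/2$. Suppose also that $\rho$ converges in $y>0$ to a function $\rho_\infty$ which tends to $0$ as $y\to\infty$. Then, locally uniformly in $x<1$,
\[
\rho\to\Lambda e^{-i\tau z}\quad\text{if }\sigma=1,\qquad\qquad \rho\to0\quad\text{if }\sigma=i,
\]
where $\tau=2\pi-2\vt$ and $|\Lambda|=1$.
\end{Lemma}

\begin{proof}
If $\sigma=i$, then $|\rho|<1$ throughout $x<1$. The relation $\rho_\infty(z+1)=e^{2i\vt}\rho_\infty(z)$ extends the limit to a bounded entire function, which must be $0$.

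Let $\sigma=1$. The measures in the Herglotz representations of $-R$ converge. On $(-\infty,1)$ they consist of atoms more than one unit apart, by Lemma \ref{Lsep}. So the limit $R_\infty$ is real and meromorphic there, with poles at least one unit apart.

It follows that $\rho_\infty=e^{-i\tau z}W(e^{-2\pi iz})$, where $W$ is analytic in the closed unit disc and unimodular on the circle. The singularity at $0$ is removable because $\rho_\infty\to0$ and $\tau\le2\pi$. Thus $W$ is a Blaschke product, of degree $j$ say. The poles of $R_\infty$ are the points where $\rho_\infty=1$, and they have density $j+\tau/2\pi$ on the negative axis. This density is at most $1$, so $j=0$.

Convergence near a real point can fail to be uniform only if that point is a limit of atoms whose mass tends to $0$. By the recurrence, the set of such points in $(-\infty,1)$ is invariant under unit shifts. If it were nonempty, Lemma \ref{Lsep} would leave no room for any other atom, and $R_\infty$ would have no poles in $(-\infty,1)$. Since $\tau>0$, this is impossible.
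\end{proof}

\subsection{Proof of Theorem \ref{T1}(i) and (ii)}\label{Smain}

Part (ii) follows from (i) and the bound on compact sets in \S\ref{Scf}. If (i) fails, there is a sequence $(\mu,a)$ with $N\ge2$ that leaves every compact subset of $[0,\infty)\times(0,\infty)$. The condition $N\ge2$ is open, and $r(0),r(1)$ are meromorphic in $\mu$, so we may assume that they are finite. Put
\[
\xi=(2a-\mu)/a^{1/5}.
\]
Along a subsequence, one of the three cases below occurs. In each case we show that, for a suitable $\eta$, there is eventually no rising point. This contradicts Lemma \ref{Lrise}.

\subsubsection{Case 1: $a\to0$ with $\mu$ bounded, or $\xi\to-\infty$ with $\mu\to\infty$}

Fix any $\eta\in(0,\pi/4)$. We first show that rising points must tend to $0$.

Suppose that $a\to0$ and $\mu$ is bounded. For $y\ge c$ we have $r,s=O(a)$ by \eqref{ric}, so $u=\mu e^{-i\pi/4}/\sqrt y+o(1)$. Hence $u\notin\arc$, and rising points tend to $0$. If $\mu\to0$, then $r,s=O(a)$ in $|z|\le1/2$. So $\Sigma'\to0$ near $0$, which contradicts \eqref{rise}. If $\mu\ge c$, put $E=\mu$ and $r_0=0$.

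Suppose instead that $\xi\to-\infty$ and $\mu\to\infty$. Put
\[
E=\sqrt{\mu^2-4a^2},\qquad r_0=\frac{\mu-E}{2a},\qquad d=\frac Ea .
\]
We claim that \eqref{frozen} holds at $z=-iy$ whenever $y\ge c$. If $y\delta_*\gtrsim1$, this is Lemma \ref{Lfrozen}(i). Otherwise $d\to0$ and $dy\to0$. Then $ad^{5/2}\asymp|\xi|^{5/4}\to\infty$, so for $y\lesssim1/d$ we have
\[
\delta\asymp d,\qquad 1/\lambda_\sigma=r_0+o(d)=1-d/2+o(d).
\]
By Lemma \ref{Lfrozen}(i), Lemma \ref{Lmatch} applies with $P\equiv-1/2$, and this proves the claim. By Lemma \ref{Lfrozen}(ii), rising points again tend to $0$.

In both remaining situations $E\gtrsim1$ and
\[
\Sigma/E=1+X+Y,\qquad X=-a(r-r_0)/E,\qquad Y=-a(s-r_0)/E,
\]
with $X(-i)\to0$ and $Y(-i)\to0$. Since $\Im Y>0$ in $x>-1$, $Y$ tends to $0$ uniformly near $0$. The Herglotz function $X$ has at most one pole $x_0$ in $(-1/2,1/2)$, and its measure has no other mass there. Its integral representation gives
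\[
X(z)=\frac w{x_0-z}+o(1)\quad\text{uniformly in }|z|\le1/4,\qquad 0\le w\to0 .
\]
At a rising point $\Sigma/E\to0$, so $w/(x_0-z)\to-1$. Therefore $\Sigma'/E=(1+o(1))/w$, and $\arg\Sigma'\to0$. As $|\arg\nu|\le\eta<\pi/4$, this contradicts \eqref{rise}.

\subsubsection{Case 2: $a\to\infty$ and $\xi$ has a finite limit}

Denote the limit by $\xi$ as well. Put $d=a^{-2/5}$ and $R_\sigma=(r_\sigma-1)/d$. Then
\[
b_\sigma(\zeta/d)=2-d^2\big(\xi+\sigma\sqrt{-\zeta}+o(1)\big).
\]
By Montel's theorem and \eqref{ric}, $R_\sigma(\zeta/d)$ converges in $\Im\zeta<0$ to a solution of
\begin{equation}\label{ode}
P_\sigma'=P_\sigma^2+\xi+\sigma\sqrt{-\zeta},\qquad \Im P_\sigma>0 .
\end{equation}
A real constant limit and the limit $\infty$ are excluded by this equation and by the corresponding one for $1/P_\sigma$. The linear form of \eqref{ode} appears in \cite{SP}, in the study of a single slow passage near the threshold. We prove the following in the Appendix.

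\begin{Lemma}\label{Lode}
The limits $P=P_1(-i0)$ and $Q=-\overline{P_i(-i0)}$ are finite and have positive imaginary parts. We have $\Re P_\sigma(-it)<0$ for all $t\ge0$, and
\[
0<\arg\big[(Q-P)(Q-\bar P)\big]<3\pi/4 .
\]
\end{Lemma}

Choose $\eta$ smaller than the distance of this argument from $3\pi/4$. We have
\[
a^{-3/5}\Sigma(z)=-R_1(z)-\overline{R_i(-\bar z)}+o(1).
\]
Consider a sequence of rising points. If $dy\to\infty$, Lemma \ref{Lfrozen} gives a contradiction. So $dy\to t\in[0,\infty)$, and $a^{-3/5}|\Sigma|\le a^{-3/5}\sqrt y\to0$.

If $y\to\infty$, then $a^{-3/5}\Sigma\to-P_1(-it)-\overline{P_i(-it)}$, by Lemma \ref{Lmatch}(i) when $t=0$. This limit has positive real part, a contradiction.

If $y$ is bounded, apply Lemmas \ref{Lmatch}(ii) and \ref{Lfine} with $\vt=0$. They show that $a^{-3/5}\Sigma\to Q-R_\infty$, uniformly in the spherical metric near the limit point, where
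\[
\frac{R_\infty-P}{R_\infty-\bar P}=\Lambda e^{-2\pi iz},\qquad\text{so that}\qquad R_\infty'=-\frac{\pi(R_\infty-P)(R_\infty-\bar P)}{\Im P}.
\]
At the limit point $R_\infty=Q$. Hence $a^{-3/5}\Sigma'\to\pi(Q-P)(Q-\bar P)/\Im P$. By the choice of $\eta$, this contradicts \eqref{rise}.

\subsubsection{Case 3: $\xi\to+\infty$ and $a\to\infty$}

Fix any $\eta\in(0,\pi/4)$. Write $\mu=2a\cos\vt$ with $0<\vt\le\pi/2$, and $\tau=2\pi-2\vt$. Then $2a-\mu\asymp a\vt^2$ and $a\vt^{5/2}\to\infty$. Put
\[
\rho_\sigma=\frac{r_\sigma-e^{i\vt}}{r_\sigma-e^{-i\vt}},\qquad \tilde\rho_\sigma(z)=e^{-2i\vt}\rho_\sigma(z+1),\qquad v=\frac{\sigma\sqrt{-z}}{2a\sin\vt}.
\]
Then $|\rho_\sigma|<1$ for $y>0$, and \eqref{ric} is equivalent to
\[
\rho_\sigma-\tilde\rho_\sigma=iv(1-\rho_\sigma)(1-\tilde\rho_\sigma).
\]
Integrate $\rho_\sigma(\zeta)e^{-2i\vt(\zeta-z)}/(1-e^{-2\pi i(\zeta-z)})$ around the half strip $|\Re\zeta-x|<1/2$, $\Im\zeta<0$. As in the Abel--Plana formula, the two vertical sides combine, and for $y\ge1$ we obtain
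\begin{multline}\label{cauchy}
\rho_\sigma(z)=e^{-i\tau z}\Big(\int_{x-1/2}^{x+1/2}\rho_\sigma(t)e^{i\tau t}\,dt+O(e^{-2\pi y})\Big)\\
+e^{i\vt}\int_0^\infty\big[v(1-\rho_\sigma)(1-\tilde\rho_\sigma)\big](x-\tfrac12-it)\,K(t-y)\,dt .
\end{multline}
Here $K(t)=e^{-2\vt t}/(1+e^{-2\pi t})$. It satisfies $K(t)\le\min(e^{-2\vt t},e^{\tau t})$ and $\int_{\mathbb R}K=1/(2\sin\vt)$. Put
\[
J(y)=\int_0^\infty\sqrt t\,K(t-y)\,dt,\qquad \epsilon_y=\frac{\sqrt{1+y}+\vt^{-1/2}}{a\vt^2}.
\]
Then $J\asymp a\vt\,\epsilon_y$ for $y\ge1$. For bounded $x$, \eqref{cauchy} gives
\begin{equation}\label{first}
|\rho_\sigma(z)|\lesssim e^{-\tau y}+\epsilon_y .
\end{equation}
For fixed $y$ we have $\epsilon_y\to0$, so Lemma \ref{Lfine} applies to $R=(r_\sigma-\cos\vt)/\sin\vt$ with $P_0=i$. Thus $\rho_1-\Lambda e^{-i\tau z}\to0$ and $\rho_i\to0$, with $|\Lambda|=1$. The convergence extends to all of $y>0$ by Vitali's theorem, so the boundary values converge weakly. Hence the first integral in \eqref{cauchy} tends to $\Lambda$ for $\sigma=1$ and to $0$ for $\sigma=i$. We distinguish three ranges of $y$.

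\emph{(a) $y$ bounded.} For $|x|\le1/2$, the quantity $\Sigma/(a\sin\vt)$ approaches $-2i\rho_1/(1-\rho_1)$ in the spherical metric, and $|\rho_1|\gtrsim1$. Hence $|\Sigma|\gtrsim a\vt\to\infty$, and there is no rising point.

\emph{(b) $\sqrt y\gtrsim a\vt^2$.} Here $y\asymp M^2$, and Lemma \ref{Lfrozen} excludes rising points.

\emph{(c) $y\to\infty$ and $\epsilon_y\to0$.} By \eqref{first}, replacing $(1-\rho_\sigma)(1-\tilde\rho_\sigma)$ by $1$ in \eqref{cauchy} causes an error
\[
\lesssim\frac1{a\vt}\int_0^\infty\sqrt{1+t}\,(e^{-\tau t}+\epsilon_t)K(t-y)\,dt\lesssim\frac{y^{3/2}e^{-\tau y}}{a\vt}+\epsilon_y^2=o(\epsilon_y).
\]
Replacing $\sqrt{1/2-x+it}$ by $e^{i\pi/4}\sqrt t$ also costs $o(\epsilon_y)$. Since $r_\sigma-e^{i\vt}=2i\sin\vt\,\rho_\sigma(1+o(1))$, we get, uniformly for bounded $x$,
\begin{equation}\label{strong}
\Sigma(z)=-2ia\sin\vt\,(\Lambda+o(1))\,e^{-i\tau z}+2e^{-i\pi/4}J(y)\cos\vt+o(J(y)).
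\end{equation}

Let $y$ be a rising point, and put
\[
Z=-2ia\Lambda\sin\vt\,e^{-\tau y},\qquad \beta=2J\cos\vt/\sqrt y\ge0 .
\]
We have $J\asymp(1+\beta)\sqrt y$. This is clear when $\cos\vt\ge1/2$, and otherwise $J\asymp\sqrt y$. Since $|u|\le1$, formula \eqref{strong} gives $Z=O(J)$ and $Z/k=u+i\beta+o(1+\beta)$.

On the unit disc centered at $-iy$, $J$ changes only by a factor $1+o(1)$. Cauchy's estimate therefore gives $\Sigma'(-iy)=-i\tau Z+o(J)$, that is,
\[
e^{-3\pi i/4}\,\Sigma'(-iy)/\sqrt y=-\tau(u+i\beta)+o(1+\beta).
\]
By \eqref{geom}, $\Im\big(\nu(u+i\beta)\big)\ge c_\eta+\beta\cos\eta$. This contradicts \eqref{rise} and completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}\label{Sthr}

Here $a\to0$ and $\mu^2\to m$. If $|x|\le1/2$ and $z$ stays away from $0$, then eventually $|b(z+n)|>2$ for all $n$. So all resonances with $|x|\le1/2$ tend to $0$.

In a fixed small disc around $0$, the numbers $d_n=\kappa(z+n)-\mu$, $n\ne0$, are bounded away from zero, except for $d_{-m}$. Isolating this entry in $-ar=a^2/(d_{-1}-a^2/(d_{-2}-\cdots))$ gives
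\[
-ar=O(a^2)+\frac{a^{2m}\big(\prod_{j=1}^{m-1}d_{-j}^{-2}+O(a^2)\big)}{d_{-m}-a^2\big(1/d_{-m-1}+1/d_{-m+1}+O(a^2)\big)} .
\]
The term $1/d_{-m+1}$ is absent if $m=1$. All the terms are analytic in $z,\mu$, and real when $z,\mu$ are real. The denominator has one simple zero $x_0$, which is real. Also $-as=a^2/d_1+O(a^4)$. Therefore
\[
\Sigma=G(z)+\frac w{x_0-z},\qquad w=mB(1+o(1)),
\]
where $G=\mu+O(a^2)$ is analytic and $\Im G(0)=(1+o(1))a^2/(m+1)$.

Define $D=x_0+\Re(w/G(0))$. Solving for $x_0$ to order $a^2$ gives the stated expansion. For $m=1$ one must include the term $\Re(w/G(0))=(2+o(1))a^2$. Cauchy's estimate in $\mu$ gives $\partial_\om D\to m^2$.

Use $\kappa$ as the variable, so that $z=-\kappa^2$ and the sheet becomes the half plane $\Re(e^{i\pi/4}\kappa)>0$. The equation $\Sigma=\kappa$ reads
\begin{equation}\label{thr}
z=x_0+\frac w{G(z)-\kappa}.
\end{equation}
Expanding in $\kappa$, we obtain
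\begin{equation}\label{quad}
\kappa^2+B\kappa+D-i\gamma'=o(B)\kappa+O(B\kappa^2),
\end{equation}
with $\gamma'=\gamma(1+o(1))$ real.

On the boundary of the half plane, $\kappa=te^{i\pi/4}$ with $t$ real. The imaginary and real parts of \eqref{quad} then give
\[
(1+o(1))t^2+(1+o(1))\frac{Bt}{\sqrt2}=\gamma',\qquad D=-(1+o(1))\frac{Bt}{\sqrt2}.
\]
So a root can lie on the boundary only if $D=(1+o(1))D_\pm$. This remains true while we deform the right side of \eqref{quad} to $0$ and $\gamma'$ to $\gamma$. Under the hypothesis of (i) or (ii), $N$ therefore equals the number of roots of $\kappa^2+B\kappa+D-i\gamma$ in the half plane.

That number can change only at $D=D_\pm$. It equals $1$ for large $|D|$, when the roots are close to $\pm\sqrt{-D}$. For $D=0$, put $\kappa=te^{i\pi/4}$ with $t$ complex, so that the half plane is $\Im t<0$. The equation becomes $t^2+Be^{-i\pi/4}t-\gamma=0$. The product of its roots is negative, so their imaginary parts have the same sign. Their sum has positive imaginary part, so neither root lies in the half plane. This proves (i) and (ii).

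For (iii), the imaginary part of \eqref{thr} gives $y=(1+o(1))\gamma-(1+o(1))B\Im\kappa$. If $D>0$, then $\kappa\sim-i\sqrt D$. If $D<0$, then $\kappa\sim\sqrt{|D|}$, and $B\Im\kappa=By/(2\Re\kappa)=o(y)$. \qed

\subsection{Proof of Theorem \ref{T4} and of Theorem \ref{T1}(iii)}\label{Sstrong}

We are in Case 3 with $\vt\gtrsim1$, and $\rho_1(0)\to\Lambda$. Range (a) contains no resonance, since $|\Sigma|\to\infty$ there. Range (b) contains none, by Lemma \ref{Lfrozen}(ii). In range (c) we have $J\sim\sqrt y/(2\sin\vt)$, and \eqref{strong} becomes
\[
i\sin\vt\,\big(\Sigma(z)+\sqrt{-z}\big)=2a\sin^2\vt\,(\Lambda+o(1))e^{-i\tau z}+(1+o(1))\,e^{i(\vt+\pi/4)}\sqrt y .
\]
By \eqref{Sf}, a resonance with $0\le x\le1$ must satisfy
\[
\sqrt y\,e^{\tau y}=2a\sin^2\vt\,(1+o(1)),\qquad e^{i\tau x}=e^{i\chi}+o(1).
\]
The second relation is impossible under the hypothesis of (i). Under the hypothesis of (ii), Hurwitz's theorem gives a zero at the stated location. It is the only one, by Theorem \ref{T1}(i). This proves Theorem \ref{T4}.

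Now fix $\om$ and let $\a\to\infty$, so that $\vt\to\pi/2$ and $\tau\to\pi$. Fix a real number $r_*\ne0$. We have $r(0)=r_*$ exactly when $0$ is an eigenvalue of the self-adjoint operator
\[
(Lc)_n=(\sqrt{|n|}-\mu)c_n+a(c_{n+1}+c_{n-1}),\qquad n\le-1,\qquad c_0:=c_{-1}/r_* .
\]
This operator is bounded below and has compact resolvent, and its eigenvalues are continuous in $a$. Testing it on vectors $(1,-1)$ supported on separated pairs of adjacent sites shows that the number of negative eigenvalues tends to infinity with $a$. Hence $r(0)=r_*$ for arbitrarily large $\a$.

We can choose $r_*$ so that the limiting value of $\chi$ lies in $(0,\pi)$, or so that it lies in $(\pi,2\pi)$. Since $e^{i\chi}$ is continuous in $\a$, Theorem \ref{T4} gives intervals with $N=1$ and intervals with $N=0$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lode}]
Let $V=\xi+\sigma\sqrt{-\zeta}$, and write $P_\sigma=-c'/c$ with $c''+Vc=0$. The function $c$ is analytic across the negative axis and is $C^1$ up to $0$. On the negative axis, $I=-\Im(c'\bar c)$ satisfies $I\ge0$ and $I'=|c|^2\Im V\ge0$.

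If $I(0)=0$, then $I\equiv0$, so $\sigma=1$ and $P_1$ is real on the negative axis. Far to the left we then have $P_1'=P_1^2+V>0$, which makes $\Im P_1<0$ just below the axis. This is a contradiction. So $I(0)>0$, and $P_\sigma(0)$ is finite with positive imaginary part.

Write $P_\sigma=X+iY$. We prove three inequalities.

\emph{First, $X<0$ at $0$ and wherever $\Re\zeta\le0$, $\Im\zeta<0$.} Along a vertical line $\zeta=x-iy$, with primes denoting $d/dy$,
\[
X'=2XY+\Im V,\qquad Y'=Y^2-X^2-\Re V .
\]
Here $\Im V>0$, and $\Im V\asymp|V|\asymp\sqrt y$ for large $y$. If $X\ge0$ at some point, then $X$ increases from there on and $X\gtrsim y^{3/2}$. So $|V|\le X^2/4$ for large $y$. If $Y\le X/2$ at such a $y$, then $Y'\le-X^2/2$ thereafter, and $Y$ becomes negative. Otherwise $X'\ge X^2$ for all large $y$, and $X$ blows up. Both alternatives are impossible.

\emph{Second, $|P|^2\ge\xi$.} For $\sigma=1$ and $x=0$,
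\[
(|P_1|^2-\xi)'=2Y(|P_1|^2-\xi)-\sqrt{2y}\,(|X|+Y).
\]
If $|P_1|^2<\xi$ at $y=0$, this inequality persists, and $|P_1|'\le-\sqrt{y/2}$ for all $y$. This is absurd.

\emph{Third, $\Im Q-\Re Q\le\sqrt{\xi_+}$, where $\xi_+=\max(\xi,0)$.} For $\sigma=i$, consider $W=X+Y$ on the ray $\zeta=te^{-3\pi i/4}$. Then $W(0)=\Im Q-\Re Q$, and
\[
\frac{dW}{dt}=\sqrt2\,\Big(W(Y+|X|)-\xi+\sqrt t\cos\frac{3\pi}8\Big)\ge\sqrt2\,(W^2-\xi_+)\qquad\text{when }W\ge0 .
\]
If $W(0)>\sqrt{\xi_+}$, then $W$ blows up, which is impossible.

By the first inequality, $Q$ lies in the open first quadrant and $P$ in the open second quadrant. So $Q-P$ and $Q-\bar P$ have the same positive real part, and $|\Im(Q-P)|<\Im(Q-\bar P)$. The sum of their arguments is therefore positive, and $\arg(Q-\bar P)<\pi/2$. By the other two inequalities,
\[
\Im Q-\Re Q\le\sqrt{\xi_+}\le|P|<\Im P-\Re P ,
\]
which says that $\arg(Q-P)<\pi/4$. The sum of the two arguments thus lies in $(0,3\pi/4)$.
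\end{proof}

\begin{thebibliography}{9}

\bibitem{CCL04} O. Costin, R. D. Costin, J. L. Lebowitz, \emph{Time asymptotics of the Schr\"odinger wave function in time-periodic potentials}, J. Stat. Phys. 116 (2004); arXiv:math-ph/0608030.

\bibitem{CCL} O. Costin, R. D. Costin, J. L. Lebowitz, \emph{Nonperturbative time dependent solution of a simple ionization model}, Comm. Math. Phys. (2018), doi:10.1007/s00220-018-3105-0; arXiv:1706.07129. Statement numbers refer to the arXiv version.

\bibitem{CCL2} O. Costin, R. D. Costin, J. L. Lebowitz, \emph{Ionization by an oscillating field: resonances and photons}, J. Stat. Phys. 175 (2019), 681--689.

\bibitem{CCLR} O. Costin, R. D. Costin, J. L. Lebowitz, A. Rokhlenko, \emph{Evolution of a model quantum system under time periodic forcing: conditions for complete ionization}, Comm. Math. Phys. 221 (2001), 1--26.

\bibitem{CLR} O. Costin, J. L. Lebowitz, A. Rokhlenko, \emph{Exact results for the ionization of a model quantum system}, J. Phys. A 33 (2000), 6311--6319.

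\bibitem{Huang} M. Huang, \emph{Gamow vectors in a periodically perturbed quantum system}, arXiv:0904.4040 (2009).

\bibitem{PS} R. M. Potvliege, R. Shakeshaft, \emph{Movement and interplay of the bound state, resonance, and shadow poles of the scattering amplitude in multiphoton processes}, Phys. Rev. A 38 (1988), 6190--6203.

\bibitem{SP} D. Sokolovski, M. Pons, \emph{Adiabaticity in a time dependent trap: a passage near continuum threshold}, arXiv:1506.04019 (2015).

\end{thebibliography}
\end{document}
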